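\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Asymptotics for Baxter's equation]{On asymptotic behavior of polynomial solutions and Van Vleck polynomials of Baxter's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Baxter's equation, the difference counterpart of the generalized Lam\'e equation that governs the XXX spin chain, with complex coefficients of arbitrary degree. Under non-resonance assumptions we prove that its Van Vleck polynomials have a limit distribution, and that they converge in the Hausdorff metric to its support, which is connected. The answer is given in terms of non-Hermitian discrete orthogonal polynomials, for which we establish an analogue of the theorem of Stahl and Gonchar--Rakhmanov. The limit distribution is the image of the Monge--Amp\`ere measure of their free energy.
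\end{abstract}

\maketitle

\section{Baxter's equation}

The Bethe ansatz leads to the following problem, which goes back to Baxter \cite{Bax}. Given $\kappa\neq1$ and
$$
A(z)=\prod_{j=1}^p(z-a_j),\qquad B(z)=\prod_{j=1}^p(z-b_j),\qquad p\ge2,
$$
find the polynomials $T$ for which
\begin{equation}\label{baxter}
\kappa B(z)\,Q(z+h)+A(z)\,Q(z-h)=T(z)\,Q(z)
\end{equation}
has a polynomial solution $Q$ of degree $n$. The step only fixes the scale, and we take $h=1/n$. For the XXX chain with twist $\kappa$, inhomogeneities $\theta_j$ and spins $s_j$, we have $a_j=\theta_j-s_jh$ and $b_j=\theta_j+s_jh$. Then $T$ is an eigenvalue of the transfer matrix, and the zeros of $Q$ are the Bethe roots.

This is the difference version of the problem of Heine and Stieltjes, so we call $T$ a \emph{Van Vleck polynomial}. Counted with multiplicity, there are
$$
\sigma(n)=\binom{n+p-1}{n}
$$
of them, as in Heine's theorem; see \cite{TV,ILR} for the algebraic theory. We denote their set by $\VV_n$.

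For the generalized Lam\'e equation with complex singular points, Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR1,MR2} showed that the zeros of polynomial solutions accumulate on critical measures, and located the possible limits of Van Vleck polynomials. They singled out the converse as the harder question: is every admissible limit attained? For the Heun equation see also \cite{STT}. The corresponding picture for \eqref{baxter} has been developed in physics by asymptotic and numerical arguments \cite{Sut,KMMZ,BBG}. It is more complicated. Arcs of zeros are labelled by branches of a logarithm, and they are joined by ``condensates'', segments along which the zeros have spacing $h$. Rigorous results on the spectra of non-self-adjoint difference operators concern one spectral parameter; see \cite{KO,Sha} and the references there. Equation \eqref{baxter} has $p-1$ of them.

There is a parallel gap for orthogonal polynomials. Complex weights on contours are covered by the theory of Stahl \cite{Sta} and Gonchar and Rakhmanov \cite{GR}. Positive weights on a lattice are covered by the constrained equilibrium problem of Rakhmanov \cite{Rak}; see also \cite{DS,BKMM}. Neither theory applies to complex weights on a lattice.

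Here we solve the two problems together. We prove that orthogonal polynomials for complex hypergeometric weights have a limit zero distribution. We then show that the resulting spectral curves are exactly the limits of those of \eqref{baxter}, and that the Van Vleck polynomials equidistribute among them. As in \cite{MR1}, we start from the local WKB approximation. However, we never need the global structure of the Stokes graph.

\section{Asymptotic formulas}

We allow $A$, $B$ and $\kappa$ to depend on $n$ and assume that they converge. The limits are denoted by the same letters, and all conditions on the position of $a_j,b_j,\kappa$ refer to the limits. The index $n$ may run through any infinite set. Put $d=p-1$ and
$$
w=w(z)=e^{2\pi iz/h},\qquad \xi_n=\big(w(a_1),\dots,w(a_p),w(b_1),\dots,w(b_p)\big),
$$
where $\xi_n$ is formed with the $n$-th data. Call \emph{resonant} the numbers $\sum_{k\in I'}b_k-\sum_{j\in I}a_j$ with $\operatorname{card}I=\operatorname{card}I'$. Our assumptions are:
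\begin{itemize}
\item[(N)] $b_k-a_j\notin[0,1]$ for all $j,k$, and $1$ is not resonant;
\item[(T)] $|P(\xi_n)|^{1/n}$ converges for every polynomial $P$ with integer coefficients.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $|\kappa|\ne0,1$, and assume \emph{(N)} and \emph{(T)}. Then there is a probability measure $\mathfrak m$ on the space of polynomials of degree $\le p$ such that
$$
\frac1{\sigma(n)}\sum_{T\in\VV_n}\delta_T\longrightarrow\mathfrak m\quad\text{weakly}.
$$
Its support $\VV$ is compact and connected, and $\VV_n\to\VV$ in the Hausdorff metric.
\end{theorem}

Condition (T) holds if the $2p$ numbers $\Im a_j,\Im b_j$ are linearly independent over $\Q$, and then so does (N). It also holds if all zeros lie in $h\Z$, which includes homogeneous chains, and it always holds along a subsequence.

For arbitrary fixed $A$ and $B$, (T) holds along each residue class modulo some $N$, after removal of a set of density zero. Indeed, let $N$ be the order of the torsion subgroup of the group generated by $e^{2\pi ia_j},e^{2\pi ib_j}$. On a residue class, $P(\xi_n)$ either vanishes or has as its dominant part an exponential times a nonzero trigonometric polynomial on a connected torus. Weyl's equidistribution theorem and a diagonal argument give the claim.

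The substitution $z\mapsto-z$ interchanges $A$ and $B$, inverts $\kappa$, and preserves (N) and (T). So from now on $0<|\kappa|<1$.

To describe $\VV$ and $\mathfrak m$, order the zeros so that $\Re a_1\le\dots\le\Re a_p$, fix $\log\kappa$, and put
\begin{gather*}
g_e(z)=h^{(z-e)/h}\,\Gamma\Big(\frac{z-e}h\Big),\qquad
\rho(z)=\kappa^{z/h}\prod_{j=1}^p\frac{g_{b_j}(z)}{g_{a_j}(z+h)},\\
\rho_j=\rho\prod_{k:\,\Re b_k>\Re a_j}(w-w(b_k))\Big/\prod_{i\ge j}(w-w(a_i)).
\end{gather*}
Both $\rho$ and $\rho_j$ satisfy $A(z+h)\rho(z+h)=\kappa B(z)\rho(z)$. Let $\Lambda_j=\bigcup_{i\ge j}(a_i+\R_+)$, and let $\mathcal C_j$ be the boundary of a small neighborhood of $\Lambda_j$. For $c\in\C^p\setminus\{0\}$ define
$$
\LL_c(P)=\sum_{j=1}^p\frac{c_j}{2\pi i}\int_{\mathcal C_j}P(s)\rho_j(s)\,ds .
$$
This is a sum of residues on the lattices $a_j+h\Z_{\ge0}$. For instance, $c=(0,\dots,0,1)$ gives the hypergeometric weight on the last lattice. Shifting the contours yields the Pearson equation
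\begin{equation}\label{pearson}
\LL_c\big(\kappa B(s)P(s+h)\big)=\LL_c\big(A(s)P(s)\big).
\end{equation}
Let $H_k=(\LL_c(s^{i+l}))_{0\le i,l<k}$ and $\tau_k(c)=\det H_k$. The \emph{free energy} is
$$
F_n(c)=h\max_{n\le k\le n+d}\frac1k\log|\tau_k(c)| .
$$
We call a \emph{metric} any locally bounded plurisubharmonic function $\psi$ on $\C^p\setminus\{0\}$ with $\psi(\lambda c)=\psi(c)+h\log|\lambda|$. Its Monge--Amp\`ere measure $\MA(\psi)=(h^{-1}dd^c\psi)^d$ is a probability measure on $\PP^d$. We will see that $F_n$ is a metric.

The parameter that controls the asymptotics is
$$
x_n(c)=\big(|P(\xi_n,c/\|c\|)|^{1/n}\big)_P ,
$$
where $P$ runs through the integer polynomials that are homogeneous in $c$. It lies in a countable product $\mathcal Y$ of compact intervals. Let $\XX\subset\mathcal Y$ be the set of all limits of $x_n(c_n)$ along subsequences. Finally, $\nu(Q)$ denotes $h$ times the zero counting measure of $Q$.

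\begin{theorem}\label{thm:op}
Assume \emph{(N)} and \emph{(T)}. For each $x\in\XX$ there are a probability measure $\mu_x$, a polynomial $T_x$ and a number $F(x)$ with the following properties. They are continuous in $x$ and depend only on $x$ and on the limits $A,B,\kappa$. Let $\|c_n\|=1$ and $x_n(c_n)\to x$.
\begin{enumerate}
\item[(i)] If $Q_n\not\equiv0$, $\deg Q_n\le n+o(n)$, and $\LL_{c_n}(s^iQ_n)=0$ for $i\le n-o(n)$, then $\nu(Q_n)\to\mu_x$.
\item[(ii)] The measures $\mu_x$ are supported in a fixed disc, and $y(z)=\exp\int(z-s)^{-1}d\mu_x(s)$ satisfies almost everywhere
\begin{equation}\label{curve}
\kappa B\,y+A/y=T_x .
\end{equation}
Let $y_\pm$ be the roots of \eqref{curve}. Outside a finite set, $\supp\mu_x$ is locally a finite union of arcs of the curves
$$
\Re\int^z\big(\log(y_+/y_-)+2\pi im\big)\,dz=\const,\qquad m\in\Z,
$$
and of horizontal segments on which $\mu_x$ has integer density.
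\item[(iii)] $F_n(c_n)\to F(x)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ident}
In Theorem \ref{thm:main}, $\VV=\{T_x:x\in\XX\}$. The measures $(x_n)_*\MA(F_n)$ converge to a measure on $\XX$, and $\mathfrak m$ is its image under $x\mapsto T_x$. Every weak limit of $\nu(Q)$, for solutions $Q$ of \eqref{baxter}, is one of the $\mu_x$.
\end{theorem}

Let us say what is not proved. We exclude $|\kappa|=1$. Condition (N) admits negative and non-real spins, but finite spins only if $\lim 2s_j/n>1$. We obtain no closed formula for $\mathfrak m$. The limit law is established for $T$, and we do not know whether $T_x$ determines $\mu_x$.

The proof has two main steps. In Section \ref{sec:wkb} we compare two sequences of orthogonal polynomials with the same $x$: the local WKB formulas of one are transplanted to the other, and the discrepancy turns out to be a bounded subharmonic function. In Section \ref{sec:hankel} we use the fact that $x_n(c)$ does not change when $\xi_n$ and $c$ are conjugated. This makes $T_x$ asymptotically both holomorphic and antiholomorphic, hence constant, on every analytic disc along which $F_n$ is harmonic.

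Several ingredients are borrowed. The space $\XX$ is a variant of the constructions of Morgan--Shalen \cite{MS} and Berkovich \cite{Ber}. The comparison argument is suggested by the view of WKB limits as harmonic maps to buildings \cite{KNPS}. For the differential equation, the link between Heine--Stieltjes polynomials and degenerate orthogonal polynomials is due to Bertola, Chavez-Heredia and Grava \cite{BCG}. Local WKB solutions of difference equations are classical \cite{BF,FS}. Section \ref{sec:MA} adapts Demailly's approximation \cite{Dem} to limits of the kind studied in \cite{Fav}.

\section{Discrete semiclassical functionals}

A sequence is \emph{moderate} if it is $O(e^{Cn})$ for some $C$, and \emph{negligible} if it is $O(e^{-Cn})$ for every $C$. It is \emph{subexponential} if it is bounded by $e^{o(n)}$. The \emph{size} of a sequence of functions or vectors $f_n$ is $\lim h\log\|f_n\|$. The norm of a polynomial is the Euclidean norm of its coefficients, and $\mathcal P_k$ is the space of polynomials of degree $\le k$. Unless stated otherwise, $\|c\|=1$, $\LL=\LL_c$, and $n$ is large.

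\subsection{Functions of the second kind}

Put $\tilde g_e=(w-w(e))g_e$. The functions $1/g_e$ and $\tilde g_e$ are entire. By Stirling's formula and the reflection formula, $g_e$ has a size, locally uniformly off $e+\R_-$, and so does $\tilde g_e$ off $e+\R_+$. Both sizes extend continuously to $\C$. Since $|\kappa|<1$, we get
\begin{equation}\label{decay}
|\rho_j(s)|\le e^{n(C-\beta|s|)},\qquad s\in\mathcal C_j .
\end{equation}
Here $C$ and $\beta>0$ do not depend on how close $\mathcal C_j$ is to $\Lambda_j$.

For $Q=\sum q_lz^l$ of degree $\le 2n$, put $m_i=\LL(s^iQ)$ and $R(z)=\LL\big(Q(s)/(z-s)\big)$. The function $R$ is defined outside the contours and extends meromorphically to $\C$. By Cauchy's formula, in a fixed neighborhood of any point $z_0$,
\begin{equation}\label{localR}
R-Q\sum_{j:\,z_0\in\Lambda_j}c_j\rho_j\quad\text{is holomorphic and } O(e^{Cn}\|Q\|).
\end{equation}
Define
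$$
\Theta_m(z)=Q(z)R(z+mh)\prod_{i=1}^mA(z+ih)-Q(z+mh)R(z)\prod_{i=0}^{m-1}\kappa B(z+ih),
$$
and $\Theta=\Theta_1$. These are polynomials. For $Q=1$ and $m=1$ this follows from \eqref{pearson} with $P(s)=1/(z+h-s)$. Iteration gives all $m$, and in general $R$ differs by a polynomial from $Q$ times the function corresponding to $Q=1$. Moreover,
\begin{equation}\label{Psi}
\Psi(z)=\begin{pmatrix}Q(z)&(R/\rho)(z)\\ Q(z+h)&(R/\rho)(z+h)\end{pmatrix}
\quad\text{has}\quad \det\Psi=\frac{\Theta}{\kappa B\rho}.
\end{equation}
Hence $Q$ and $R/\rho$ both solve
\begin{equation}\label{eq}
\kappa B(z)\Theta(z-h)f(z+h)+A(z)\Theta(z)f(z-h)=S(z)f(z),
\end{equation}
where $S(z)=\Theta_2(z-h)$.

As $z\to-\infty$ we have $R\sim\sum m_iz^{-i-1}$. The contribution of $q_lm_i$ to $\Theta$ is therefore a polynomial of degree $\le l-i+d$ and of bounded norm. Thus
\begin{equation}\label{upper}
\|\Theta\|\le C\sum_{i\le l+d}|q_l|\,|m_i| .
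\end{equation}
If $Q$ is orthogonal to $\mathcal P_{k-1}$, then $\deg\Theta\le\deg Q-k+d$.

Fix $\varepsilon_0\in(0,1/4)$ such that no $b_k-a_j$ lies in $[0,1+4\varepsilon_0]$.

\begin{lemma}\label{lem:lower}
If $\deg Q\le(1+\varepsilon_0)n$, then $\|\Theta\|\ge e^{-Cn}\|Q\|^2$, with $C$ independent of $c$ and $Q$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\|Q\|=1$ and $\Theta$ is negligible. We may assume that $1/c_j$ is moderate for some $j$ and that $c_1,\dots,c_{j-1}$ are negligible. We replace the latter by $0$.

By \eqref{Psi}, the function $f=R/(\rho Q)$ satisfies
$$
f(z+h)-f(z)=\frac{\Theta(z)}{\kappa B(z)\rho(z)Q(z)Q(z+h)} .
$$
Factor $Q$ and average $\sum_{Q(\zeta)=0}\log\min(1,|Y-\Im\zeta|)$ over $Y$ in a fixed unit interval lying above all $\Im a_i,\Im b_k$. This gives a line $\Im z=Y$ on which $|Q(z)|\ge e^{-Cn}(1+|z|)^{-2n}$. On its part $\Re z\le1$ we have $|\rho|\ge e^{n(\beta|z|-C)}$. So $f\to0$ at the left end, and summation shows that $R$ is negligible on $iY+[0,1]$.

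Let $\mathcal E(z)=\prod_{i\ge j}\tilde g_{a_i}(z+h)$. By \eqref{localR}, $\mathcal ER$ is entire and locally moderate. By the two constants theorem it is negligible on compact sets. At the nodes $s=a_j+mh$ with $\varepsilon_0n\le m\le(1+3\varepsilon_0)n$, the functions $\mathcal E$ and $\mathcal E\rho_i$, $i>j$, vanish. Hence $(\mathcal ER)(s)=c_jQ(s)(\mathcal E\rho_j)(s)$.

Now $\mathcal E\rho_j$ is a product of $\kappa^{z/h}$, of $1/g_{a_i}(z+h)$ for $i<j$, of $g_{b_k}$ for $\Re b_k\le\Re a_j$, and of $\tilde g_{b_k}$ for $\Re b_k>\Re a_j$. The segment $a_j+[\varepsilon_0,1+3\varepsilon_0]$ avoids the exceptional half-lines of all these factors. So $1/(\mathcal E\rho_j)$ is moderate there, and $Q$ is negligible at more than $\deg Q$ consecutive nodes. By Lagrange's formula $\|Q\|$ is negligible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
There is $C$ such that, for every $c$ and $1\le k\le(1+\varepsilon_0/2)n$, one of $H_k,\dots,H_{k+d}$ has an inverse of norm at most $e^{Cn}$.
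\end{lemma}

\begin{proof}
Otherwise, along a subsequence, for each $k'\in[k,k+d]$ there is $Q\in\mathcal P_{k'-1}$ of norm $1$ whose moments $m_i$, $i<k'$, are negligible. By Lemma \ref{lem:lower} and \eqref{upper}, we may pass to a subsequence on which $Q$ has a last coefficient $q_\delta$ and a first moment $m_o$ that are not negligible. Their reciprocals are then moderate, and
$$
\delta<k'\le o\le\delta+d .
$$
Suppose that two such polynomials $Q,Q'$ satisfy $\delta'\le o<o'$. Then $\LL(s^{o-\delta'}QQ')$ equals $q'_{\delta'}m_o$ up to negligible terms. Expanding it in the moments of $Q'$ gives $\delta+o-\delta'\ge o'$, so $\delta'<\delta$.

Among our polynomials with $\delta<k$, take one with maximal $o$. Then $k\le o<k+d$. The polynomial attached to $k'=o+1$ has $\delta'\le o<o'$, hence $\delta'<k$. This contradicts maximality.
\end{proof}

We call an index \emph{regular} if it satisfies the bound of the lemma. If $k$ is regular, Schur complements give $|\tau_{k'}|\le e^{C'n}|\tau_k|$ for $|k'-k|\le d$. Hence $F_n$ is a continuous metric, bounded on the unit sphere uniformly in $n$, and
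\begin{equation}\label{Freg}
\log|\tau_k|=n^2F_n+O(n)\qquad\text{for regular }k\in[n,n+d].
\end{equation}

\subsection{Types}

Consider a finite or countable family $\xi$ of moderate sequences, indexed by an infinite set of integers $n$. It \emph{has a type} if $|P|_\xi=\lim|P(\xi_n)|^{1/n}$ exists for each integer polynomial $P$. Every family has a type along a subsequence.

\begin{lemma}\label{lem:transfer}
Let $\xi$ and $\xi'$ have the same type; their index sets may differ. Let $\eta$ be a countable family of moderate sequences on the index set of $\xi$. After passing to subsequences, there is $\eta'$ such that $(\xi,\eta)$ and $(\xi',\eta')$ have the same type.
\end{lemma}

\begin{proof}
Fix free ultrafilters on the two index sets. Moderate sequences modulo negligible ones, both understood along the ultrafilter, form algebraically closed fields $K$ and $K'$. They carry the ultrametric absolute value $\lim|\alpha_n|^{1/n}$; these are Robinson's asymptotic fields. By assumption there is an isometric embedding $\iota:\Q(\xi)\to K'$ taking $\xi$ to $\xi'$.

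It suffices to extend such an embedding from a countable field to one more element $\eta$. We first extend it to the algebraic closure $k$ of this field, using that the extensions of an absolute value to $k$ are conjugate. If $\eta\notin k$, we need $\eta'$ with $|\eta'-\iota\alpha|=|\eta-\alpha|$ for all $\alpha\in k$. Given finitely many $\alpha$, let $\alpha_0$ be the closest to $\eta$, at distance $r$. Then $\eta'_n=(\iota\alpha_0)_n+\theta r^n$ meets their conditions for all but finitely many $\theta\in\C$. A diagonal sequence meets all the conditions.

Only countably many polynomials are involved, so the limits along the ultrafilters are limits along subsequences.
\end{proof}

By (T) and the lemma, every $x\in\XX$ is a limit along some subsequence of any given subsequence. Thus $\XX$ is the Hausdorff limit of the continua $x_n(\PP^d)$, and it is compact and connected.

If $x_n(c_n)$ and $x_n(c'_n)$ have the same limit, divide $c_n$ and $c'_n$ by the same coordinate, chosen of size $0$. Then $(\xi_n,c_n)$ and $(\xi_n,c'_n)$ have the same type. This rescaling does not affect any size.

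\section{WKB analysis of the orthogonal polynomials}\label{sec:wkb}

We use the standard compactness properties of subharmonic functions, including Hartogs' lemma \cite[\S3.2]{Hor2}. If holomorphic functions $f_n$ have size $U\not\equiv-\infty$ in $L^1_{\rm loc}$, then $hf_n'/f_n\to2\partial U$ in $L^1_{\rm loc}$. Integrating over $[z,z+h]$, we get
\begin{equation}\label{ratio}
f_n(z+h)/f_n(z)\to e^{2\partial U}\quad\text{locally in measure}.
\end{equation}

\subsection{The limit equation}

Fix a non-resonant $t\in(0,1]$. Call a sequence $Q\not\equiv0$ \emph{almost orthogonal} if $\deg Q\le tn+o(n)$ and $m_i=0$ for $i\le tn-o(n)$. We normalize it by $\|\Theta\|=1$. Since $\deg\Theta=o(n)$, the size of $\Theta$ is $0$. By Lemma \ref{lem:lower} and \eqref{upper}, $\|Q\|^{\pm1}$ are moderate.

Along a subsequence, $Q$ has a size $u$ in $\C$, and $R$ has a size $v$ off $\Lambda_1$. If $Q$ is orthogonal to $\mathcal P_{k-1}$, then $R(z)=z^{-k}\LL(s^kQ/(z-s))$. So \eqref{decay} gives $v\le C-t\log^+|z|$. Also $u\le C+t\log^+|z|$, and $u+v\ge0$ by the definition of $\Theta$. Hence
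\begin{equation}\label{apriori}
|u-t\log^+|z||\le C,\qquad|v+t\log^+|z||\le C .
\end{equation}
The Riesz measure $\mu=\lim\nu(Q)$ of $u$ has mass $t$, and $2\partial u$ is its Cauchy transform.

Call the sequence \emph{orthogonal} if $Q\in\mathcal P_k$ is orthogonal to $\mathcal P_{k-1}$, where $kh\to t$. Such sequences always exist. In this subsection and the next we consider one of them. Then $\Theta$ and $S$ have bounded degrees, and we may assume that $\Theta$ converges. By \eqref{eq} and \eqref{ratio}, $S$ converges as well. The function $y=e^{2\partial u}$ satisfies
\begin{equation}\label{limit}
\kappa By+A/y=T:=\lim S/\Theta\quad\text{almost everywhere}.
\end{equation}

\begin{lemma}\label{lem:T}
$T$ is a polynomial, and $T=\kappa B+A+(\kappa-1)tz^{p-1}+O(z^{p-2})$. Equation \eqref{limit} has no root that is holomorphic and single-valued outside a finite set.
\end{lemma}

\begin{proof}
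Suppose that $T$ has a pole of order $\nu$ at $z_0$. With $\zeta=z+mh$, equation \eqref{eq} gives
$$
\Theta(\zeta-h)\Theta_{m+1}(z)=S(\zeta)\Theta_m(z)-\kappa A(\zeta)B(\zeta-h)\Theta(\zeta)\Theta_{m-1}(z),\qquad\Theta_0=0 .
$$
Let $\delta$ be small and $z=z_0-\delta+\delta\omega$, where $|\omega|\le2$ and $\omega\notin[-1,1]$. On $z+[0,2\delta]$ we have $|T|\ge\const/\delta$. By induction, $\Theta_{m+1}/\Theta_m=T(\zeta)(1+O(\delta))$ for $1\le m\le2\delta n$ and large $n$. Therefore
$$
h\log|\Theta_{[2\delta n]}(z)|=\const-\nu\delta\int_{-1}^1\log|\omega+s|\,ds+O(\delta^2).
$$
The integral is nonnegative for $|\omega|=2$ and negative for $\omega=i/10$. This contradicts the maximum principle.

The expansion of $T$ follows because $2z\,\partial u\to t$ along a sequence $z\to\infty$.

If $y$ is a single-valued root, then $\kappa By$ and $A/y$ are polynomials, being roots of $X^2-TX+\kappa AB$. They have degree $p$ and leading coefficients $\kappa$ and $1$, in some order. Each has as zeros $p$ of the $2p$ numbers $a_j,b_j$. Comparing the second coefficients of their sum with that of $T$ shows that $t$ is resonant.
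\end{proof}

\subsection{Local asymptotics}

Let $E$ be the finite set of zeros of the limit of $AB\Theta\,(T^2-4\kappa AB)$. Near $z_0\notin E$, let $\phi_\pm$ be primitives of $\log y_\pm$, where $y_\pm$ are the roots of \eqref{limit}. Put
\begin{gather*}
r_1=\sum_{j:\,z_0\in\Lambda_j}c_j\frac{\rho_j}{\rho},\qquad
r_2=\frac{\prod_{k:\,z_0\in b_k+\R_-}(w-w(b_k))}{\prod_{i:\,z_0\in a_i+\R_-}(w-w(a_i))},\\
J=\begin{pmatrix}1&-r_1/r_2\\0&1/r_2\end{pmatrix}.
\end{gather*}
The entries of $J$ are rational functions of $w,\xi_n,c$ with integer coefficients. The functions $(\rho r_2)^{\pm1}$ are holomorphic and moderate near $z_0$. By \eqref{localR}, so is $\Psi J$; this holds for every almost orthogonal sequence. For our orthogonal sequence, $(\Psi J)^{-1}$ is also moderate.

\begin{proposition}\label{prop:local}
There is a matrix Laurent polynomial $G(w)$, of bounded degree and with moderate coefficients, such that for
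$$
\Omega=J\,G\,\diag(e^{-n\phi_+},e^{-n\phi_-})
$$
the matrices $(\Psi\Omega)^{\pm1}$ are holomorphic and uniformly subexponential in a neighborhood of $z_0$.
\end{proposition}

\begin{proof}
Write \eqref{eq} as $\Psi(z+h)=M_n(z)\Psi(z)$. Near $z_0$ we have
$$
M_n=U_n\diag(y_{+,n},y_{-,n})U_n^{-1},
$$
where $U_n^{\pm1}$ are holomorphic and bounded and $y_{\pm,n}\to y_\pm$. Let $\phi_{\pm,n}\to\phi_\pm$ be primitives of $\log y_{\pm,n}$. The vector $U_n\chi e^{n\phi_{+,n}}$ is a solution if
$$
\chi(z+h)=\big(\diag(1,\lambda)+\mathcal O_n(z)\big)\chi(z),\qquad \lambda=y_-(z_0)/y_+(z_0)\ne0,1 .
$$
On a square of side $r$ centered at $z_0$, the first row of $\mathcal O_n$ is $O(h)$ and the second is $O(r)+o(1)$.

Rotate the square so that, for each of its outer normals $\nu$, we have $\Re\nu\ne0$ and the ray $\R_+\bar\nu$ contains no logarithm of $\lambda$. By Cauchy's formula, a function in the Smirnov space $E^2$ of the square is a sum of four functions from the Hardy spaces of the half-planes containing it. Each of these has the form $\int_0^\infty e^{s\bar\nu z}m(s)\,ds$. Multiplying $m$ by the bounded function $(e^{hs\bar\nu}-\lambda)^{-1}$ gives a right inverse $I_\lambda$ of $f\mapsto f(\cdot+h)-\lambda f$, of norm $O(1)$ on $E^2$. To invert $f\mapsto f(\cdot+h)-f$, use the bounded multiplier $(e^{hs\bar\nu}-1)^{-1}-(hs\bar\nu)^{-1}$ and add $h^{-1}\int_{z_0}^z$. This right inverse $I_1$ has norm $O(r/h)$.

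For small $r$, the equation $\chi=(1,0)^T+\diag(I_1,I_\lambda)\mathcal O_n\chi$ is solved by contraction. On the square of half the side, $\chi=(1,0)^T+O(r)$. Doing the same for $y_-$, we obtain a fundamental solution $\Phi=\mathcal B\diag(e^{n\phi_{+,n}},e^{n\phi_{-,n}})$ with $\mathcal B^{\pm1}$ bounded.

The matrix $\tilde G=(\Psi J)^{-1}\Phi$ is holomorphic and $h$-periodic, and $\tilde G^{\pm1}$ are moderate. So $\tilde G$ is a Laurent series in $w$ on a strip $|\Im(z-z_0)|\le2\varepsilon$. On the strip of half the width, its $m$-th term is $O(e^{n(C-2\pi\varepsilon|m|)})$. Truncation at a fixed large order gives $G$ with $\tilde G^{-1}G=I+O(e^{-C'n})$, where $C'$ is as large as we please. This proves the claim.
\end{proof}

If the coefficients of a Laurent polynomial $\sum\alpha_mw^m$ have a type, then off finitely many horizontal lines its size is
\begin{equation}\label{trop}
\max_m\big(\lim h\log|\alpha_m|-2\pi m\Im z\big).
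\end{equation}
Cover $\C\setminus E$ by countably many of the neighborhoods above, with matrices $\Omega_\alpha$. Pass to a subsequence on which $\xi_n$, $c$ and the coefficients of all $G_\alpha$ have a joint type. By \eqref{trop}, this type determines almost everywhere the sizes of $\det\Omega_\alpha$ and of all entries of $\Omega_\alpha^{\pm1}$ and $\Omega_\alpha^{-1}\Omega_\beta$.

The columns of $\Psi$ have the same sizes as those of $\Omega^{-1}$. Since $J$ fixes the first basis vector and $\det G$ has no zeros near $z_0$, we find that locally
\begin{equation}\label{ulocal}
u=\max\big(\Re\phi_++\lambda_+(\Im z),\ \Re\phi_-+\lambda_-(\Im z)\big).
\end{equation}
Each $\lambda_\pm$ is either $-\infty$ or convex and piecewise linear with slopes in $2\pi\Z$. Let $\hat\rho$ be the size of $\rho$. On almost every horizontal line, $v-\hat\rho$ also has the form \eqref{ulocal}, with some constants $\lambda_\pm$.

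\subsection{Global asymptotics}

\begin{proposition}\label{prop:global}
For an almost orthogonal sequence with $x_n(c_n)\to x$, the sizes $u$ and $v$ depend only on $x$, $t$ and the limits $A,B,\kappa$.
\end{proposition}

\begin{proof}
We compare the orthogonal sequence above with an almost orthogonal one, marked by primes. The latter may have a different index set and different data, with the same limits and the same $x$. Lemma \ref{lem:transfer} provides $G'_\alpha$ such that $(\xi',c',G')$ has the same type as $(\xi,c,G)$. Define $\Omega'_\alpha$ using $J'$, $G'_\alpha$ and the same $\phi_\pm$.

The matrices $X_\alpha=\Psi'\Omega'_\alpha$ are holomorphic and moderate. Along a subsequence, the size of each column is subharmonic or $-\infty$. The matrices $\Omega_\alpha^{-1}\Omega_\beta=(\Psi\Omega_\alpha)^{-1}\Psi\Omega_\beta$ are subexponential. Hence so are $\Omega_\alpha'^{-1}\Omega'_\beta$, almost everywhere. Therefore the sizes of the $X_\alpha$ define a single function $D$ on $\C\setminus E$.

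By \eqref{Psi}, $\det\Psi$ and $\det\Psi'$ both have size $-\hat\rho$. So $\det X_\alpha$ has size $0$, and $D\ge0$.

By \eqref{apriori}, the columns of $\Psi'$ have sizes at most $t\log^+|z|+C$ and $-t\log^+|z|-\hat\rho+C$. The rows of $\Omega'_\alpha$ have the same sizes as those of $\Omega_\alpha$, and hence as those of $\Psi^{-1}$. These are at most $-t\log^+|z|+C$ and $t\log^+|z|+\hat\rho+C$. Thus $D\le2C$. A bounded subharmonic function on $\C\setminus E$ is constant.

Suppose that $D>0$. By the maximum principle, in each neighborhood some column of $X_\alpha$ has size identically $D$. This column is $e^{-n\phi_\pm}(f(z),f(z+h))^T$, where $f$ is holomorphic of size $\Re\phi_\pm+D$. By \eqref{ratio}, its direction tends in measure to $(1,y_\pm)$. Take two such columns, from the same or from overlapping neighborhoods. Their determinant is subexponential, while their norms are $e^{nD+o(n)}$. So their limit directions coincide. We have selected a single-valued root of \eqref{limit} on $\C\setminus E$, contrary to Lemma \ref{lem:T}.

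Hence $D=0$, and $X_\alpha^{\pm1}$ are subexponential in measure. The columns of $\Psi'$ then have the sizes of those of $\Omega_\alpha'^{-1}$, that is, of those of $\Psi$.
\end{proof}

For $t=1$ this defines $\mu_x$ and $T_x$. A diagonal argument shows that they are continuous in $x$. Together with \eqref{limit} and \eqref{ulocal}, this proves parts (i) and (ii) of Theorem \ref{thm:op}, except for the bound on the supports.

\subsection{Behavior at infinity}

\begin{lemma}\label{lem:inf}
There are $L$ and $\gamma=\gamma(x,t)$ such that $\supp\mu\subset\{|z|\le L\}$ and
$$
u(z)=-v(z)=\gamma+\int\log|z-s|\,d\mu(s),\qquad|z|>L .
$$
For $t=1$, $L$ does not depend on $x$. For a normalized almost orthogonal sequence and $l,i=tn+o(n)$,
\begin{equation}\label{coef}
|q_l|\le e^{n(\gamma+o(1))},\qquad|m_i|\le e^{n(-\gamma+o(1))}.
\end{equation}
\end{lemma}

\begin{proof}
Near infinity take $y_+=1+t/z+\cdots$ and $y_-=1/\kappa+\cdots$. There $\log|y_-/y_+|$ has a positive lower bound, and $\Re\phi_+=t\log|z|+O(1)$ is single-valued. The function $U=u-\Re\phi_+$ is bounded.

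By \eqref{ulocal}, on horizontal lines $U$ has slope $0$ or $\log|y_-/y_+|$, and once the slope is positive it remains so to the right. Boundedness forces slope $0$ for $|z|>L$. In the half-planes $\pm\Re z>L$, the subharmonic function $U$ is then a bounded convex function of $\Im z$, hence a constant. It follows that $U$ is constant for $|z|>L$. For $t=1$ the polynomials $T_x$ are bounded, so $L$ is uniform.

The horizontal slope of $\hat\rho$ is $-\log|y_+y_-|$. So the bounded function $v+\Re\phi_+$ has slope $0$ or $-\log|y_-/y_+|$, and a negative slope persists to the left. Again the slope is $0$ for $|z|>L$. By \eqref{ratio}, the ratios of the entries in the two columns of $\Psi$ have moduli tending to $|y_+|$ and $|y_-|$. Thus $\det\Psi$ has size $u+v-\hat\rho$, and $u+v=0$.

The bound for $q_l$ is Cauchy's estimate on a large circle $|z|=L'$. For $m_i$, discard the parts of the contours in $|s|>L'/2$. By \eqref{decay}, this changes $m_i$, and also $R$ near the circle and off $\Lambda_1$, by $O(e^{n(C-\beta L'/4)})$. The truncated $R$ is holomorphic for $|z|>L'/2$. Apply Hartogs' lemma and Cauchy's estimate to it, and let $L'\to\infty$.
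\end{proof}

\section{Asymptotics of Hankel determinants}\label{sec:hankel}

\subsection{The free energy}

Let $x_n(c_n)\to x$, let $kh\to t$ with $t$ non-resonant, and put $k'=k+\ell$, where $\ell\to\infty$ and $\ell=o(n)$. By Lemma \ref{lem:lower} and \eqref{upper}, the singular values of the $k\times k'$ Hankel matrix lie in $[e^{-Cn},e^{Cn}]$. Let $N_{k,k'}$ be their product. By interlacing, it changes by a factor $e^{O(n)}$ when $k$ or $k'$ changes by $1$. Put
$$
\Delta_{k,k'}=N_{k,k'}\,e^{-n\ell u^*},\qquad u^*=\max_{|z|=1}u .
$$
We write $\tau_k[P]$ for the Hankel determinant of the functional $\LL(P\,\cdot\,)$.

\begin{lemma}\label{lem:det}
We have
\begin{align*}
\log|\tau_k/\Delta_{k,k'}|&=n\ell(\gamma+o(1))&&\text{if $k$ is regular},\\
\log|\tau_{k'}/\Delta_{k,k'}|&=n\ell(-\gamma+o(1))&&\text{if $k'$ is regular},\\
\log|\tau_k[(s-z)^\ell]/\Delta_{k,k'}|&\le n\ell(u(z)+o(1))&&\text{locally uniformly in $|z|>L$}.
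\end{align*}
\end{lemma}

\begin{proof}
The kernel $\mathcal K\subset\mathcal P_{k'-1}$ of the matrix has dimension $\ell$. Give it the norm $e^{-nu^*}\|Q\|$. Any sequence of unit vectors of $\mathcal K$ is almost orthogonal. By Proposition \ref{prop:global}, it differs from its normalized multiple by a factor of size $0$. So, uniformly over unit vectors, $\Theta$ has norm $e^{o(n)}$, \eqref{coef} holds, and $|Q(z)|\le e^{n(u(z)+o(1))}$ for $|z|>L$.

Append to the Hankel matrix $\ell$ rows, given by linear functionals on $\mathcal P_{k'-1}$. The modulus of the resulting determinant is $\Delta_{k,k'}$ times the product of the singular values of the map $\mathcal K\to\C^\ell$ defined by these functionals. The coefficients $q_k,\dots,q_{k'-1}$ give $\tau_k$. The moments $m_k,\dots,m_{k'-1}$ give $\tau_{k'}$. The first $\ell$ Taylor coefficients at $z$ give $\tau_k[(s-z)^\ell]$. The upper bounds follow in all three cases.

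For the coefficient map, at most $d$ singular values are below $e^{n(\gamma-\varepsilon)}$. Otherwise some unit vector would have $q_{k-d}=\dots=q_{k-1}=0$ and $|q_l|\le e^{n(\gamma-\varepsilon)}$ for $l\ge k$. Then \eqref{upper} and \eqref{coef} would give $\|\Theta\|\le e^{n(-\varepsilon+o(1))}$. If $k$ is regular, the exceptional singular values are at least $e^{-Cn}$. Since $\ell\to\infty$, the first formula follows.

The second is proved in the same way, imposing $m_{k'}=\dots=m_{k'+d-1}=0$.
\end{proof}

Choose regular indices with gaps $\sqrt n+O(1)$, the first one bounded and the last one in $[n,n+d]$. For consecutive indices $k,k'$, consider the step function equal to $\frac h\ell\log|\tau_{k'}/\tau_k|$ on $[kh,k'h)$. It is bounded, by regularity. By Lemma \ref{lem:det}, it tends to $-2\gamma(x,t)$ for all but finitely many $t$. Integrating and using \eqref{Freg}, we obtain
$$
F_n(c_n)\to F(x)=-2\int_0^1\gamma(x,t)\,dt .
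$$
Continuity of $F$ follows by a diagonal argument. Theorem \ref{thm:op} is proved.

\subsection{Analytic discs}

By Dugundji's theorem, extend $x\mapsto\mu_x$ continuously to $\mathcal Y$, with values in the probability measures on $|z|\le L$. Extend $T_x$ as the polynomial part at infinity of the left side of \eqref{curve}. Write $\mu_{n,c}$ and $T_{n,c}$ for their values at $x_n(c)$. Since $\mathcal Y$ is compact, statements proved for convergent sequences $x_n(c_n)$ hold uniformly in $c$.

For $\ell\to\infty$ with $\eta=\ell h\to0$, put
$$
W_n(c,\zeta)=h\max_{n\le k\le n+d}\frac1k\log\big|\tau_k[(1-\zeta s)^\ell]\big| .
$$
This function is plurisubharmonic in $(c,\zeta)$, and $W_n(c,0)=F_n(c)$. Apply the first formula of Lemma \ref{lem:det} to a regular index in $[n,n+d]$, and use \eqref{Freg}. For every $k\in[n,n+d]$ we get $\log\Delta_{k,k+\ell}=n^2F_n-n\ell(\gamma+o(1))$. The third formula with $z=1/\zeta$ now gives
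\begin{equation}\label{variation}
W_n(c,\zeta)\le F_n(c)+\eta\Big(\int\log|1-\zeta s|\,d\mu_{n,c}(s)+o(1)\Big).
\end{equation}
This holds uniformly in $c$ on $|\zeta|=1/(2L)$, and hence inside that circle.

Next we introduce the \emph{conjugate data}, marked by an asterisk. Shift the real part of each $a_j$ and $b_j$ by at most $h$ so that $\xi_n^*=\bar\xi_n$, and keep $\kappa$. The limits $A,B,\kappa$ are unchanged, and $x_n^*(\bar c)=x_n(c)$. By Theorem \ref{thm:op},
\begin{equation}\label{twin}
\sup_c|F_n^*(\bar c)-F_n(c)|\to0 .
\end{equation}
Moreover, \eqref{variation} holds for $W_n^*(\bar c,\zeta)$ and $F_n^*(\bar c)$, with the same measure $\mu_{n,c}$.

We denote by $\langle\cdot\rangle$ the mean over the unit circle.

\begin{proposition}\label{prop:disc}
Let $c_n(\lambda)\in\C^p\setminus\{0\}$ be holomorphic for $|\lambda|\le1$, and assume that
$$
\delta_n=\langle F_n(c_n)\rangle-F_n(c_n(0))\to0 .
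$$
Then $\big\langle\|T_{n,c_n}-T_{n,c_n(0)}\|\big\rangle\to0$.
\end{proposition}

\begin{proof}
Choose $\ell$ so that $\delta_n$ and the left side of \eqref{twin} are $o(\eta)$. Fix $m\ge1$, and let $M_n(\lambda)=\int s^m\,d\mu_{n,c_n(\lambda)}$. The function
$$
\widetilde W(c,\zeta)=\sum_{\omega^m=\zeta}W_n(c,\omega)
$$
is plurisubharmonic. By \eqref{variation}, for small $\zeta$,
\begin{equation}\label{lin}
\widetilde W(c_n(\lambda),\zeta)\le mF_n(c_n(\lambda))+\eta\big(-\Re(\zeta M_n(\lambda))+O(|\zeta|^2)+o(1)\big).
\end{equation}

Let $e_n$ be a polynomial with $e_n(0)=0$ and $|e_n|\le1$ in the unit disc. The function $\lambda\mapsto\widetilde W(c_n(\lambda),\zeta e_n(\lambda))$ is subharmonic and equals $mF_n(c_n(0))$ at $0$. Therefore
$$
\Re\big(\zeta\langle e_nM_n\rangle\big)\le O(|\zeta|^2)+o(1),
$$
and so $\langle e_nM_n\rangle\to0$.

The function $\lambda\mapsto\widetilde W^*\big(\overline{c_n(\lambda)},\zeta\,\overline{e_n(\lambda)}\big)$ is subharmonic too. The same argument, with \eqref{twin}, gives $\langle\bar e_nM_n\rangle\to0$.

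Since $e_n$ is arbitrary, duality shows that the $L^1$-distances from $M_n$ and $\overline{M_n}$ to the Hardy space $H^1$ tend to $0$. The Riesz projections are of weak type $(1,1)$, by Kolmogorov's theorem. Hence $M_n-\langle M_n\rangle\to0$ in measure on the circle.

Finally, $\zeta\mapsto\eta^{-1}\big(\widetilde W(c_n(0),\zeta)-mF_n(c_n(0))\big)$ is subharmonic and vanishes at $0$. Up to $O(|\zeta|^2)+o(1)$, it is bounded above by $-\Re(\zeta M_n(0))$. By subharmonicity in $\lambda$, it is also bounded above by $-\Re(\zeta\langle M_n\rangle)$. Averaging the minimum of the two bounds over a small circle gives $M_n(0)-\langle M_n\rangle\to0$.

It remains to note that $T_{n,c}$ is a polynomial in finitely many moments of $\mu_{n,c}$.
\end{proof}

\section{Asymptotics of Van Vleck polynomials}

\subsection{Van Vleck polynomials and Hankel determinants}

Write $T=T^0+V$, where $T^0=\kappa B+A+(\kappa-1)z^{p-1}$, and put
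$$
\mathcal DQ=\kappa B\,Q(z+h)+A\,Q(z-h)-T^0Q .
$$
Then
\begin{equation}\label{lead}
\mathcal Dz^k=(\kappa-1)(kh-1)z^{k+d}+\text{lower degree terms}.
\end{equation}
So \eqref{baxter} means $\mathcal DQ=VQ$ with $V\in\mathcal P_{d-1}$.

The homogenized equation $v_0\mathcal DQ=VQ$ is a system of $n+d$ bilinear equations on $\PP^n\times\PP^d$. It has no solutions with $v_0=0$ or with $\deg Q<n$. Hence its solutions are finite in number. By B\'ezout's theorem there are $\sigma(n)$ of them, and they depend continuously on the data.

For $\kappa=0$ and generic $A$, the solutions are simple. Indeed, the polynomials $Q=\prod_j\prod_{i<k_j}(z-a_j-ih)$ with $\sum k_j=n$ are $\sigma(n)$ distinct solutions. So the solutions are simple for generic data. An arbitrarily small negligible perturbation affects neither our assumptions nor our conclusions, and we may assume that they are simple.

\begin{lemma}\label{lem:fiber}
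The system $\tau_{n+1}=\dots=\tau_{n+d}=0$ has exactly $\sigma(n)$ solutions $c\in\PP^d$, each of multiplicity $d!$. The corresponding orthogonal polynomials of degree $n$ are the solutions of \eqref{baxter}.
\end{lemma}

\begin{proof}
Let $\mathcal DQ=VQ$. Choose $c\ne0$ such that $\LL_c(s^iQ)=0$ for $i<d$. By \eqref{pearson}, $\mathcal D-V$ is symmetric for the form $\LL_c(P_1P_2)$. So $Q$ is orthogonal to $(\mathcal D-V)\mathcal P_{n-1}$, and by \eqref{lead} to all of $\mathcal P_{n+d-1}$. Thus $c$ solves the system. By Lemma \ref{lem:regular}, $\tau_n(c)\ne0$, so $c$ determines $Q$. The same lemma shows that the system has finitely many solutions, since a curve of solutions would meet $\{\tau_n=0\}$.

The B\'ezout number is $(n+1)\cdots(n+d)=d!\,\sigma(n)$. It therefore suffices to show that each point just found has multiplicity at least $d!$.

Near such a point, let $R$ be the function of the second kind of the monic orthogonal polynomial of degree $n$. Let $\tilde R=z^{-n}+\cdots$ be that of the polynomial in $\mathcal P_{n-1}$ orthogonal to $\mathcal P_{n-2}$, so normalized. Write $R/\tilde R\sim\sum\alpha_iz^{-i-1}$. This is the tail of the Jacobi continued fraction, and so
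$$
\tau_{n+j}/\tau_n=\det(\alpha_{i+l})_{0\le i,l<j}.
$$
At our point, $\alpha_0,\dots,\alpha_{d-1}$ have an isolated common zero.

Suppose first that they are local coordinates. Give $\alpha_i$ the weight $d-i$. The $j$-th determinant has weighted order at least $j(d+1-j)$. So the multiplicity is at least $\prod_{j=1}^dj(d+1-j)/d!=d!$. In general, subtract from $(\alpha_0,\dots,\alpha_{d-1})$ a small regular value and use the upper semicontinuity of multiplicities.
\end{proof}

Let $\pi_n$ be the uniform probability measure on these $\sigma(n)$ points. By Theorem \ref{thm:op} and \eqref{ratio}, the Van Vleck polynomial attached to $c$ is $T_{n,c}+o(1)$, uniformly. Also, every limit of $\nu(Q)$ is some $\mu_x$.

\begin{proposition}\label{prop:equi}
For every continuous function $g$ on the space of polynomials,
$$
\int g(T_{n,c})\,d\pi_n-\int g(T_{n,c})\,d\MA(F_n)\to0 .
$$
\end{proposition}

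\begin{proof}
Let $N=n(n+1)\cdots(n+d)$. By Lemma \ref{lem:regular}, the map
$$
\mathcal T=\big(\tau_k^{N/k}\big)_{n\le k\le n+d}:\PP^d\to\PP^d
$$
is a finite morphism. The measure $\MA(F_n)$ is the normalized pull-back of the Haar measure on the unit torus $\{(1:\theta)\}$. By Lemma \ref{lem:fiber}, $\pi_n$ is the normalized fiber over $(1:0:\dots:0)$.

For $\theta$ in the torus, consider the preimage of the disc $\{(1:\lambda\theta):|\lambda|\le1\}$. Its normalization, with components counted with multiplicity, is a compact bordered Riemann surface $\Sigma$ that covers the disc. On $\Sigma$ we have $F_n=h^2\log|\tau_n|$ and $\tau_n\neq0$. So $F_n$ is harmonic along every holomorphic lift to $\C^p\setminus\{0\}$.

Take a point $c$ over $\lambda=0$ and the universal covering of its component, centered at $c$. Apply Proposition \ref{prop:disc}, with $\delta_n=0$, to lifts of this covering on radii tending to $1$. It follows that the mean of $g(T_{n,\cdot})$ against the harmonic measure of $c$ is $g(T_{n,c})+o(1)$, uniformly in $c$ and $\theta$.

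The sum of these harmonic measures over the fiber is the pull-back of the normalized arc length on $|\lambda|=1$. Averaging over $\theta$ completes the proof.
\end{proof}

\subsection{Convergence of the Monge--Amp\`ere measures}\label{sec:MA}

Below, $\mathbf P$ denotes a vector of forms in $c$. Its degree and length are independent of $n$, and $\|\mathbf P\|^{\pm1}$ are moderate on the unit sphere.

By Theorem \ref{thm:op}(iii), for every $\varepsilon>0$ there is $M$ such that
\begin{equation}\label{equicont}
|F_n(c)-F_n(c')|\le\varepsilon\quad\text{if }\|c\|=1,\ \|c-c'\|\le e^{-Mn}.
\end{equation}
Indeed, two sequences with negligible difference have the same limit in $\XX$.

\begin{lemma}\label{lem:demailly}
For every $\varepsilon>0$ there is $\mathbf P$, of some degree $m+1$, such that the metric $\psi=\frac h{m+1}\log\|\mathbf P\|$ satisfies $|\psi-F_n|\le2\varepsilon$ for large $n$.
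\end{lemma}

\begin{proof}
Let $\mathbf P$ be an orthonormal basis of the forms of degree $m+1$, for the weight $e^{-2mnF_n}$ on the unit sphere. Put $r=e^{-Mn}/2$. By \eqref{equicont} and the mean value inequality,
$$
\|\mathbf P(c)\|^2\le Cr^{-2d}e^{2mn(F_n(c)+\varepsilon)} .
$$

For the lower bound, take unitary coordinates in which $c=(1,0)$. Let $\chi(z)$, $z\in\C^d$, be a cut-off function supported in $|z|\le r$ and equal to $1$ for $|z|\le r/2$. Put $\varphi=2mnF_n(1,z)+2d\log|z|$. H\"ormander's theorem \cite[Theorem 4.4.2]{Hor1} gives a solution of $\bar\partial g=\bar\partial\chi$ with
$$
\int|g|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|\bar\partial\chi|^2e^{-\varphi}\le Cr^{-2}e^{-2mn(F_n(c)-\varepsilon)} .
$$
Then $g(0)=0$, and $\chi-g$ is a polynomial of degree $\le m+1$ that equals $1$ at $0$. The squared norm of its homogenization obeys the same bound. Hence
$$
\|\mathbf P(c)\|^2\ge C^{-1}r^2e^{2mn(F_n(c)-\varepsilon)} .
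$$
Now take $m$ large.
\end{proof}

\begin{proposition}\label{prop:MA}
The measures $(x_n)_*\MA(F_n)$ converge.
\end{proposition}

\begin{proof}
Consider on $\XX$ the functions $\max_i(\log|P_i|_x+r_i)$. Here $r_i\in\R$, and the $P_i$ are finitely many integer polynomials of a common degree in $c$, which include the powers of all $c_j$. Rational multiples of differences of such functions form a lattice that separates points and contains the constants. By the Stone--Weierstrass theorem, it suffices to treat test functions
$$
f_n=h\log\big(\|\mathbf P_1\|/\|\mathbf P_2\|\big),
$$
where $\mathbf P_1,\mathbf P_2$ have equal degrees and components of the form $e^{nr_i}P_i(\xi_n,c)$.

Suppose that $\int f_n\,d\MA(F_n)$ converges along two subsequences $\mathcal N$ and $\mathcal N'$. On $\mathcal N$ choose $\mathbf P$ and $\psi$ as in Lemma \ref{lem:demailly}. By Lemma \ref{lem:transfer}, transfer the coefficients of $\mathbf P$ and the sequences $e^{nr_i}$ to $\mathcal N'$. This changes the test function on $\mathcal N'$ by $o(1)$, and it produces a function $\psi'$.

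We claim that $|\psi'-F_n|\le3\varepsilon$ for large $n\in\mathcal N'$. Otherwise, take points $c_n'$ that violate this, and transfer them back to points $c_n$ on $\mathcal N$. The two sequences have the same limit $x$. So $F_n$ has the same limit along both, and so do $\psi$ and $\psi'$. This is a contradiction.

Integration by parts gives
$$
\Big|\int f_n\,d\big(\MA(F_n)-\MA(\psi)\big)\Big|\le2d\,\deg\mathbf P_1\,\sup|F_n-\psi| ,
$$
and likewise for $\psi'$. Since $\varepsilon$ is arbitrary, it remains to show that the limit of $\int f_n\,d\MA(\psi)$ depends only on the type of the coefficients.

For vectors $\mathbf Q_0,\dots,\mathbf Q_d$ of the kind considered here, put
$$
\mathcal R(\mathbf Q_0,\dots,\mathbf Q_d)=\mathbb E\log\big|\operatorname{Res}(g_0\cdot\mathbf Q_0,\dots,g_d\cdot\mathbf Q_d)\big| ,
$$
where the $g_i$ are independent standard complex Gaussian vectors. For $\deg\mathbf Q_0=\deg\mathbf Q_0'$, Poisson's product formula and Crofton's formula give
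$$
\mathcal R(\mathbf Q_0,\mathbf Q_1,\dots)-\mathcal R(\mathbf Q'_0,\mathbf Q_1,\dots)=\int\log\frac{\|\mathbf Q_0\|}{\|\mathbf Q'_0\|}\ \bigwedge_{i=1}^d dd^c\log\|\mathbf Q_i\| .
$$
Replacing the vectors one at a time by vectors of monomials, we see that $\mathcal R=O(n)$.

The resultant is a polynomial of fixed degree in the $g_i$. So, up to $O(1)$, $\mathcal R$ is the logarithm of the modulus of its largest coefficient. Its coefficients are integer polynomials in those of the $\mathbf Q_i$. Thus $h\mathcal R$ has a finite limit determined by the type. The last display, with $\mathbf Q_1=\dots=\mathbf Q_d=\mathbf P$, finishes the proof.
\end{proof}

The limit measure lives on $\XX$. Propositions \ref{prop:equi} and \ref{prop:MA} prove the weak convergence in Theorem \ref{thm:main}, and the description of $\mathfrak m$ in Theorem \ref{thm:ident}.

\section{The Van Vleck set}

Every limit of Van Vleck polynomials lies in the continuum $\{T_x:x\in\XX\}$. Conversely, every point of $\supp\mathfrak m$ is approached by $\VV_n$ along the whole sequence. So the next statement completes the proofs of Theorems \ref{thm:main} and \ref{thm:ident}. It is the counterpart for \eqref{baxter} of the converse question raised in \cite{MR1}.

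\begin{proposition}
For every $x\in\XX$, the polynomial $T_x$ belongs to $\supp\mathfrak m$.
\end{proposition}

\begin{proof}
Let $x_n(c_n)\to x$, with $\|c_n\|=1$. Let $\chi$ be a continuous function on the space of polynomials with $0\le\chi\le1$ and $\chi(T_x)=1$. We must show that $\mathfrak m(\supp\chi)>0$.

Let $\psi_n$ be the largest plurisubharmonic minorant of $F_n(c)+\chi(T_{n,c})$ on $\C^p\setminus\{0\}$. It is a metric, and $F_n\le\psi_n\le F_n+1$. By Poletsky's theorem \cite{Pol}, $\psi_n(c_n)$ is the infimum of the boundary means of $F_n+\chi(T_{n,\cdot})$ over closed analytic discs centered at $c_n$.

Suppose that $\psi_n(c_n)-F_n(c_n)\to0$ along a subsequence. Then there are discs for which both $\delta_n$ and the boundary mean of $\chi(T_{n,\cdot})$ tend to $0$. This contradicts Proposition \ref{prop:disc}. Hence, for some $\varepsilon>0$ and all large $n$,
$$
\psi_n(c_n)-F_n(c_n)\ge4\varepsilon .
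$$

Take unitary coordinates in which $c_n=(1,0,\dots,0)$, and consider the metric
$$
\omega_n(c)=h\log\max\big(e^{-Mn}|c_1|,|c_2|,\dots,|c_p|\big).
$$
Its Monge--Amp\`ere measure is the Haar measure on a torus of radius $e^{-Mn}$ around $c_n$. For large $M$, \eqref{equicont} and the mean value inequality show that the mean of $\psi_n-F_n$ on this torus is at least $3\varepsilon$. So the set $\{\psi_n-F_n>2\varepsilon\}$ has $\MA(\omega_n)$-measure at least $\varepsilon$.

We have $|\omega_n-F_n|\le C_1$ for some $C_1\ge1$. Put $\theta=\varepsilon/(4C_1)$ and
$$
\tilde\psi=(1-\theta)\psi_n+\theta(\omega_n-C_1).
$$
The set $O=\{\tilde\psi>F_n\}$ contains $\{\psi_n-F_n>2\varepsilon\}$ and is contained in $\{\chi(T_{n,c})>0\}$. The comparison principle for bounded metrics \cite{GZ} gives
$$
\int_O\MA(F_n)\ge\int_O\MA(\tilde\psi)\ge\theta^d\int_O\MA(\omega_n)\ge\theta^d\varepsilon .
$$
Letting $n\to\infty$, we obtain $\mathfrak m(\supp\chi)\ge\theta^d\varepsilon$.
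\end{proof}

\end{document}
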